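\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\op}{\mathrm{op}}

\title{Periodic $Y$-Systems of Arbitrary Rank: A Positivity Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60, 16G20, 39A23}

\begin{document}

\begin{abstract}
We prove that a $Y$-system with the symplectic property, of any rank, is periodic if and only if its two integer matrices $A_+(1)$ and $A_-(1)$ have positive leading principal minors. Necessity is due to Mizuno. Sufficiency was known in rank at most two and for bipartite systems, in each case through a classification. Our proof uses no classification. For indecomposable periodic systems that are invariant under time reversal, we also show that the time evolution is reddening in both directions, compute the two lengths, and deduce half-periodicity. An example shows that this reddening property can fail without the symmetry.
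\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $I$ be a finite set, let $r_i$ ($i\in I$) be positive integers, and let $n_{ij;p}$ be integers that vanish unless $0<p<r_i$. Put $[a]_+=\max(0,a)$ and $n^\pm_{ij;p}=[\pm n_{ij;p}]_+$. These data define the \emph{$Y$-system}
\begin{equation}\label{eq:Y}
Y_i(u)Y_i(u-r_i)=\prod_{j,p}Y_j(u-p)^{n^+_{ij;p}}\bigl(1+Y_j(u-p)\bigr)^{-n_{ij;p}}\qquad(i\in I,\ u\in\Z),
\end{equation}
whose \emph{rank} is $|I|$. The first examples, found by Zamolodchikov \cite{Zam}, are attached to Dynkin diagrams and have only periodic solutions. Periodicity has since been established for several families, each by its own argument \cite{FZY,IIKKN,Keller,NS}. Nakanishi \cite{Nak11} placed these systems in a common cluster algebraic framework, and Mizuno \cite{Miz21} characterized the systems \eqref{eq:Y} that come from cluster algebras by a symplectic property. The basic question is which of them are periodic.

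The answer has been known in two directions. When all $r_i=2$ and the system is bipartite, the periodic systems correspond to commuting pairs of Cartan matrices of finite type. This is due to Galashin and Pylyavskyy \cite{GP}, who extended \cite{FZ4} using Stembridge's list \cite{Stem}, and to Chin \cite{Chin1} in the skew-symmetrizable case. For general $r_i$, Mizuno classified the periodic systems of rank one \cite{Miz21}, building on \cite{FM}, and of rank two \cite[Theorem 1.5]{Miz25}. All these proofs derive a necessary positivity condition, list the systems that satisfy it, and then check periodicity along the list. The necessary condition holds in every rank \cite[Theorem 5.5]{Miz21}.

In this paper we show that it is also sufficient, for every rank and all $r_i$.

\subsection{Main result}
We use the notation of \cite{Miz25}. Set
\[
N_0(z)=\diag(1+z^{r_i}),\qquad N_\pm(z)=\Bigl(\sum_p n^\pm_{ij;p}z^p\Bigr)_{i,j\in I},\qquad A_\pm(z)=N_0(z)-N_\pm(z),
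\]
and write $X^\dagger=X(z^{-1})^{\mathsf T}$. Let $\Y$ be the set of pairs $A_\pm(z)$ with the \emph{symplectic property}
\begin{equation}\label{eq:symp}
A_+A_-^\dagger=A_-A_+^\dagger .
\end{equation}
A pair in $\Y$ is of \emph{finite type} if every solution of \eqref{eq:Y}, in every semifield, is periodic in $u$. It is \emph{indecomposable} if it is not a direct sum of two smaller pairs. The \emph{opposite} pair is obtained by exchanging $A_+$ and $A_-$. Inequalities between vectors or matrices are entrywise.

\begin{Theorem}\label{thm:main}
For $A_\pm(z)\in\Y$ of any rank, the following are equivalent.
\begin{enumerate}
\item[(a)] The pair $A_\pm(z)$ is of finite type.
\item[(b)] All leading principal minors of $A_+(1)$ and of $A_-(1)$ are positive.
\item[(c)] Some row vector $w>0$ satisfies $wA_+(1)>0$ and $wA_-(1)>0$.
\end{enumerate}
\end{Theorem}

The implication (a)$\Rightarrow$(c) is \cite[Theorem 5.5]{Miz21}; the new content is the converse. In particular, periodicity depends only on $A_\pm(1)$, and not on the shifts $r_i$ and $p$. The periodicity of the six systems of \cite{Miz25}, and of the skew-symmetric families cited above, follows at once. The classification in any given rank becomes a finite computation.

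\begin{Corollary}\label{cor:finite}
If $A_\pm(z)\in\Y$ is indecomposable and of finite type, then every column sum of $N_\pm(1)$ is less than $2^{|I|}$. In each rank, the indecomposable pairs of finite type form finitely many effectively computable families. Each family is the set of integer solutions of a system of homogeneous linear equations and strict inequalities in the exponents of $z$.
\end{Corollary}

We prove (c)$\Rightarrow$(a) in Section \ref{sec:criterion}, working with the $T$-system that accompanies \eqref{eq:Y}. There are four steps.
\begin{enumerate}
\item[Step 1.] A dimension count in the derived category of a Ginzburg algebra shows that the positivity of $A_+(1)$ extends to $A_+(\lambda)$ for every $\lambda>0$.
\item[Step 2.] Condition (c) gives a constant positive solution of the $T$-system.
\item[Step 3.] The tropical solutions lying below this constant solution form an invariant convex set. It has interior points by Laurent positivity, and it is compact by Step 1.
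\item[Step 4.] The tropical evolution preserves volume, so some orbit returns close to a corner of this set. Integrality turns this approximate return into an exact period.
\end{enumerate}
Step 2 and the use of Newton polytopes follow \cite{GP}. Step 1 rests on \cite{KY}, and is in the spirit of the theory of subadditive functions on Auslander--Reiten quivers \cite{HPR}.

\subsection{Reddening sequences and the period}
The $Y$-system is \emph{positive} (resp.\ \emph{negative}) \emph{reddening} if all $c$-vectors at time $u$ (resp.\ $-u$) are nonpositive for some $u>0$; see Section \ref{sec:vectors}. The least such $u$ is denoted by $h_+$ (resp.\ $h_-$). Mizuno found both properties in rank two and expected them for all pairs of finite type \cite[Section 1.4, (P1)]{Miz25}. We prove this under a symmetry assumption.

\begin{Definition}
A pair is \emph{reversible} if $n_{ij;p}=n_{ij;r_i-p}$ for all $i,j,p$. For a sign $\sigma$, a subset $J\subseteq I$ is \emph{$\sigma$-closed} if $n^\sigma_{ji;p}=0$ whenever $i\in J$ and $j\notin J$.
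\end{Definition}

Reversibility says that \eqref{eq:Y} is invariant under $u\mapsto-u$; compare the Cartan-like data of \cite{Miz21}. It holds whenever all $r_i=2$, for the six pairs of \cite[Table 1]{Miz25}, and for the quantum affine and sine-Gordon $Y$-systems.

\begin{Theorem}\label{thm:red}
Let $A_\pm(z)\in\Y$ be indecomposable, reversible and of finite type. Choose a minimal nonempty $\pm$-closed set $J_\pm$. Let $\theta_\pm$ be the least $\theta>0$ at which the $J_\pm\times J_\pm$ submatrix of $A_\pm(e^{\sqrt{-1}\theta})$ is singular.
\begin{enumerate}
\item The $Y$-system is positive and negative reddening, and $h_\pm=\pi/\theta_\pm$.
\item There is a permutation $\omega$ of $I$ with $\omega^2=1$ such that every solution satisfies
\[
Y_{\omega(i)}(u+h_++h_-)=Y_i(u).
\]
In particular, $2(h_++h_-)$ is a period.
\end{enumerate}
\end{Theorem}

For bipartite systems this is known by work of Chin \cite{Chin2}; see also \cite{IIKKN,Keller}. Passing from two reddening sequences to a period is the method of \cite[Proposition 2.7]{Miz25}. Our construction of the sequences adapts the Perron--Frobenius description of the Coxeter plane \cite{Stein} and the use of central charges to produce green sequences (see, e.g., \cite{Qiu}). It uses only condition (b), so it gives a second proof of Theorem \ref{thm:main} for reversible pairs.

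\begin{Example}
Let $I=\{0,1,\dots,7\}$, $r_0=18$, and $r_j=2$ for $j\geq1$. Let $\Delta$ be the adjacency matrix of $E_7$ on $\{1,\dots,7\}$ in Bourbaki's numbering. With $\zeta_k=z^k+z^{-k}$, put
\[
(f_1,\dots,f_7)=(\zeta_3,\ \zeta_4+1,\ \zeta_4+\zeta_2,\ \zeta_5+\zeta_3+\zeta_1,\ \zeta_6+\zeta_2+1,\ \zeta_7+\zeta_1,\ \zeta_8+1).
\]
Take $N_-=0\oplus z\Delta$, and let the nonzero entries of $N_+$ be $(N_+)_{70}=z$ and $(N_+)_{0j}=z^9f_j$ for $j\ge1$. Then \eqref{eq:symp} reduces to the identity $(\zeta_1-\Delta)f=\zeta_9e_7$, which holds. The matrix $A_-(1)$ is the Cartan matrix of $A_1\times E_7$. The Schur complement of the block $2\cdot\mathrm{Id}_7$ in $A_+(1)$ is $2-\frac32>0$. So this system of rank $8$ is periodic. The sets $J_+=\{0,7\}$ and $J_-=\{0\}$ give the determinants $1-z^{10}+z^{20}$ and $1+z^{18}$. Hence $h_+=30$, $h_-=18$, and $96$ is a period.
\end{Example}

\subsection{Remarks on the remaining questions}
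Reversibility cannot simply be dropped from Theorem \ref{thm:red}. Example \ref{ex:notred} gives an indecomposable pair of finite type that is neither positive nor negative reddening, so (P1) is false as literally stated. That pair differs from a reversible one only by a reparametrization of time. We do not know whether (P1) always holds after a change of slices in the sense of \cite[Section 3.1]{Miz25}. We do not carry out the enumeration of Corollary \ref{cor:finite}, and we treat neither nontrivial symmetrizers nor the modularity of Nahm sums.

\section{$Y$-systems and cluster algebras}

\subsection{Preliminaries}
Fix $A_\pm(z)\in\Y$ and put $R=\{(i,p)\mid i\in I,\ 0\le p<r_i\}$. We recall the following from \cite[Section 3.3]{Miz21} and \cite[Section 2.2]{Miz25}. There is a skew-symmetric integer matrix $B$ indexed by $R$, with
\[
B_{(i,0),(j,p)}=n_{ji;p},
\]
that is preserved by the following operation: mutate at the pairwise nonadjacent vertices $(i,0)$, $i\in I$, and then relabel $(i,p)$ as $(i,p-1\bmod r_i)$. Iterating this operation and its inverse gives $Y$-seeds $(B,\by(u))$, $u\in\Z$, in the universal semifield generated by $\by(0)$. The family $(y_{i,0}(u))$ solves \eqref{eq:Y}, and every solution is its image under a semifield homomorphism. The pair is of finite type if and only if $\by(u)=\by(0)$ for some $u>0$.

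Let $\bx(u)$ be the corresponding clusters with trivial coefficients. Then $x_{j,p}(u)=T_j(u+p)$, where $T_j(u)=x_{j,0}(u)$, and the exchange relations form the \emph{$T$-system}
\begin{equation}\label{eq:T}
T_i(u)T_i(u+r_i)=\prod_{j,p}T_j(u+p)^{n^+_{ji;p}}+\prod_{j,p}T_j(u+p)^{n^-_{ji;p}}.
\end{equation}
We use \emph{Laurent positivity} \cite{LS}: every cluster variable is a Laurent polynomial with nonnegative integer coefficients in every cluster.

A real square matrix $M$ with nonpositive off-diagonal entries is called an \emph{$M$-matrix} if it satisfies the following equivalent conditions \cite[Chapter 6]{BP}: its leading principal minors are positive; all its principal minors are positive; its real eigenvalues are positive; it is invertible and $M^{-1}\ge0$; some row vector $w\ge0$ satisfies $wM>0$.

\subsection{$c$-vectors and $g$-vectors}\label{sec:vectors}
For $\alpha\in R$, let $c_\alpha(u),g_\alpha(u)\in\Z^R$ be the $c$-vector and the $g$-vector at time $u$, relative to the seed at time $0$. Thus $c_\alpha(u)$ is the exponent vector of the tropicalization of $y_\alpha(u)$. We have $g_{j,p}(u)=\gamma_j(u+p)$, where $\gamma_j(u)$ is the $g$-vector of $T_j(u)$. Let $e_\alpha$ be the standard basis of $\Z^R$. The following facts are standard \cite{FZ4,DWZ2,NZ}.
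\begin{enumerate}
\item[(G1)] For each $u$, the families $(c_\alpha(u))$ and $(g_\alpha(u))$ are dual bases of $\Z^R$. Each $c_\alpha(u)$ is nonnegative or nonpositive. In each coordinate, the vectors $g_\alpha(u)$, $\alpha\in R$, are all nonnegative or all nonpositive.
\item[(G2)] Let $\sigma_i$ be the sign of $c_{i,0}(u)$. Then
\begin{gather*}
c_{j,p-1}(u+1)=c_{j,p}(u)+\sum_i n^{\sigma_i}_{ji;p}\,c_{i,0}(u)\quad(0<p<r_j),\qquad c_{j,r_j-1}(u+1)=-c_{j,0}(u),\\
\gamma_i(u)+\gamma_i(u+r_i)=\sum_{j,p}n^{\sigma_i}_{ji;p}\,\gamma_j(u+p).
\end{gather*}
\item[(G3)] Moving the initial seed one step forward transforms $g$-vectors by the bijection $\Theta$ of $\Z^R$ given by $(\Theta g)_{j,r_j-1}=-g_{j,0}$ and
\[
(\Theta g)_{j,p-1}=g_{j,p}+\sum_i\bigl(n^-_{ji;p}[g_{i,0}]_+-n^+_{ji;p}[-g_{i,0}]_+\bigr)\quad(0<p<r_j).
\]
Hence $\gamma_j(u)=\Theta^{-u}(e_{j,0})$.
\end{enumerate}
We also use \emph{synchronicity} \cite[Section 5]{Nak21}. For $u\in\Z$ and a permutation $\rho$ of $R$, the three conditions $x_{\rho(\alpha)}(u)=x_\alpha(0)$, $y_{\rho(\alpha)}(u)=y_\alpha(0)$ and $g_{\rho(\alpha)}(u)=e_\alpha$, each required for all $\alpha$, are equivalent.

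\subsection{Closed subsets}
The next lemma extends \cite[Lemma 3.5]{Miz25} to any rank.

\begin{Lemma}\label{lem:closed}
If $A_\pm(z)\in\Y$ is indecomposable, then $I$ is the only nonempty subset that is both $+$-closed and $-$-closed.
\end{Lemma}
\begin{proof}
With $N=N_+-N_-$, equation \eqref{eq:symp} reads
\[
NN_0^\dagger-N_0N^\dagger=N_+N_-^\dagger-N_-N_+^\dagger .
\]
Let $J\ne\emptyset,I$ be closed for both signs. By indecomposability, $n_{ij;p}\neq0$ for some $i\in J$ and $j\notin J$. Choose such $i,j,p$ with $p$ maximal. The $(i,j)$ entry of the left side is $N_{ij}(z)(1+z^{-r_j})$, which has degree $p$. The $(i,j)$ entry of the right side is a combination of products $(N_\pm)_{ik}(z)(N_\mp)_{jk}(z^{-1})$ with $k\notin J$. These involve only exponents smaller than $p$, a contradiction.
\end{proof}

\section{The periodicity criterion}\label{sec:criterion}

\subsection{Positivity along the positive real axis}

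\begin{Proposition}\label{prop:lambda}
Let $A_\pm(z)\in\Y$. If $A_+(1)$ is an $M$-matrix, then $A_+(\lambda)$ is an $M$-matrix for every $\lambda>0$.
\end{Proposition}

We first recall the tools. Let $Q$ be the quiver with $[B_{\alpha\beta}]_+$ arrows $\alpha\to\beta$. It has a nondegenerate potential $W$ over $\mathbb C$ \cite[Corollary 7.4]{DWZ1}, so mutations of $(Q,W)$ can be iterated and induce the usual quiver mutations. The complete Ginzburg dg algebra $\Gamma$ of $(Q,W)$ is concentrated in nonpositive degrees. Its $H^0$ is the Jacobian algebra, whose finite-dimensional simple modules are the one-dimensional modules at the vertices. Let $\mathcal D$ be the derived category of $\Gamma$, and let $P_\alpha$ be the summand of $\Gamma$ at $\alpha$. By \cite[Theorem 3.2]{KY}, mutation at a vertex $\beta$ gives a triangle equivalence from the derived category of the new Ginzburg algebra to $\mathcal D$. It sends the summand at $\alpha\ne\beta$ to $P_\alpha$, and the summand at $\beta$ to the cone of a morphism $P_\beta\to\bigoplus_{\beta\to\alpha}P_\alpha$.

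Apply this along the forward time evolution. We obtain perfect objects $P_i(u)\in\mathcal D$ for $u\geq0$, and triangles
\begin{equation}\label{eq:tri}
P_i(u)\to M_i(u)\to P_i(u+r_i)\to P_i(u)[1],\qquad M_i(u)=\bigoplus_{j,p}P_j(u+p)^{\oplus n^+_{ji;p}}.
\end{equation}
Call $\{P_j(t+p)\mid(j,p)\in R\}$ the \emph{window} at time $t$. For each $t\ge0$, the category $\mathcal D$ is identified with the derived category of a Ginzburg algebra $\Gamma_t$ whose summands form this window. The summands of $M_i(u)$ lie in the windows at times $u$ and $u+1$.

\begin{proof}[Proof of Proposition \ref{prop:lambda}]
Fix $k\in I$. Let $S$ be the simple $\Gamma_0$-module at the vertex $(k,r_k-1)$, and put
\[
\eta_j(u)=\dim\Hom(P_j(u),S)\qquad(u\ge0).
\]
The main point is that $\eta$ has finite support.

By \eqref{eq:tri} and induction on time, $\Hom(P_j(u),S[\ell])=0$ for all $u\geq0$ and $\ell<0$. Suppose that $\eta$ does not vanish on the window at time $t$. As a dg $\Gamma_t$-module, $S$ then has finite-dimensional cohomology, concentrated in nonnegative degrees, with $H^0(S)\neq0$. Choose a simple submodule $X\subseteq H^0(S)$. The composite
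\[
\varphi\colon X\to H^0(S)\cong\tau_{\le0}S\to S
\]
is injective on $H^0$. By \eqref{eq:tri} and descending induction on time, $\Hom(P,X[\ell])=0$ for all $\ell>0$ and all $P$ in the windows at times $0,\dots,t$.

Let $V(P)$ be the image of $\varphi_*\colon\Hom(P,X)\to\Hom(P,S)$, and put $\delta_j(u)=\dim V(P_j(u))$. For $0\le u<t$, the triangle \eqref{eq:tri} gives a complex
\[
V(P_i(u+r_i))\to V(M_i(u))\to V(P_i(u)).
\]
The first map is injective because $\Hom(P_i(u),S[-1])=0$. The second is surjective because $\Hom(P_i(u+r_i),X[1])=0$. Therefore
\begin{equation}\label{eq:sub}
\delta_i(u)+\delta_i(u+r_i)\le\sum_{j,p}n^+_{ji;p}\,\delta_j(u+p)\qquad(0\le u<t).
\end{equation}
The sum of $\delta$ over the window at time $0$ is at most $1$, since $S$ is simple over $\Gamma_0$. The sum over the window at time $t$ equals $1$, by the choice of $X$. If $\delta$ vanished on some earlier window, then by \eqref{eq:sub} it would vanish on the window at time $t$. So $\delta$ is nonzero on each of the $t+1$ windows.

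Let $m>0$ be the column vector with $A_+(1)m=(1,\dots,1)^{\mathsf T}$, and put $C=2\max_jm_j$. Multiply \eqref{eq:sub} by $m_i$, move all terms to the left, and sum over $i\in I$ and $0\le u<t$. For $r_j\le u<t$, the coefficient of $\delta_j(u)$ is $(A_+(1)m)_j=1$. The remaining terms belong to the first or last window and have coefficients at least $-C$. Hence the sum of all the $\delta_j(u)$ is at most $2C+2$. Each index $(j,u)$ occurs in at most $r_j$ windows, so
\[
t+1\le(2C+2)\max_jr_j.
\]
Thus $\eta$ has finite support.

Now extend $\eta$ by $\eta_j(u)=0$ for $u<0$, and consider
\[
\eta_i(u)+\eta_i(u+r_i)-\sum_{j,p}n^+_{ji;p}\,\eta_j(u+p).
\]
For $u\ge0$ this is nonnegative, by the long exact sequence of \eqref{eq:tri}. For $u<0$ it is zero, except that it equals $1$ at $(i,u)=(k,-1)$. Multiply by $\lambda^{-u}$ and sum over $u$. The row vector $w^{(k)}=\bigl(\sum_u\eta_j(u)\lambda^{-u}\bigr)_{j}\ge0$ then satisfies $w^{(k)}A_+(\lambda)\ge\lambda e_k$. So $w=\sum_kw^{(k)}$ satisfies $w\geq0$ and $wA_+(\lambda)>0$.
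\end{proof}

\subsection{An invariant convex body}
In this subsection we assume condition (c) of Theorem \ref{thm:main}.

\begin{Lemma}\label{lem:const}
There is $v\in\R^I$ with $v>0$ such that $T_i(u)=e^{v_i}$ solves \eqref{eq:T}.
\end{Lemma}
\begin{proof}
We need a positive fixed point of the continuous order-preserving map
\[
\Psi(v)_i=\tfrac12\log\bigl(e^{(vN_+(1))_i}+e^{(vN_-(1))_i}\bigr).
\]
Rescale the vector $w$ in (c) so that all entries of $wA_\pm(1)$ are at least $\log2$. Then $\Psi(w)\le w$, while $\Psi(0)>0$. So the iterates $\Psi^\ell(0)$ increase to a fixed point $v$ with $0<v\le w$.
\end{proof}

Define $\bv\in\R^R$ by $\bv_{j,p}=v_j$. Regard $T_i(u)$ as a Laurent polynomial in $\bx=\bx(0)$. Its value at $\bx=e^{\bv}$ is $e^{v_i}$. For $\xi\in\R^R$ put
\[
\tau_i(u;\xi)=\max\{\langle a,\xi\rangle\mid\bx^a\text{ occurs in }T_i(u)\}.
\]
This function of $\xi$ is convex and positively homogeneous. By Laurent positivity, it is the value of $T_i(u)$ at $\xi$ in the semifield $(\R,\max,+)$. Hence
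\begin{equation}\label{eq:trop}
\tau_i(u;\xi)+\tau_i(u+r_i;\xi)=\max_{\sigma=\pm}\sum_{j,p}n^\sigma_{ji;p}\,\tau_j(u+p;\xi).
\end{equation}
Define $\phi\colon\R^R\to\R^R$ by $\phi(\xi)_{j,p}=\tau_j(p+1;\xi)$, so that $\tau_i(u;\phi(\xi))=\tau_i(u+1;\xi)$. The map $\phi$ is composed of a permutation of coordinates and maps of the form $\xi_\alpha\mapsto-\xi_\alpha+f$, with $f$ a continuous function of the other coordinates. It is therefore a homeomorphism that preserves Lebesgue measure. The set
\[
K=\{\xi\in\R^R\mid\tau_i(u;\xi)\le v_i\text{ for all }i\in I,\ u\in\Z\}
\]
is closed and convex, contains $0$, and satisfies $\phi(K)=K$.

\begin{Lemma}\label{lem:interior}
The set $K$ contains $\bv$. For each $\beta\in R$ it contains $\bv-\epsilon_\beta e_\beta$ for some $\epsilon_\beta>0$. In particular, $K$ has nonempty interior.
\end{Lemma}
\begin{proof}
The coefficients of $T_i(u)$ are positive integers, so each of its monomials is at most $e^{v_i}$ at $\bx=e^{\bv}$. This gives $\bv\in K$.

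Let $\bx'$ be the cluster obtained from $\bx$ by mutation at $\beta$. Thus $x'_\beta=(U_1+U_2)/x_\beta$, where $U_1,U_2$ are monomials not involving $x_\beta$. Let $\bv'$ be the logarithm of the value of $\bx'$ at $\bx=e^{\bv}$, and put
\[
\epsilon_\beta=\log\frac{U_1+U_2}{\max(U_1,U_2)}\bigg|_{\bx=e^{\bv}}>0.
\]
The tropical value of $\bx'$ at $\xi=\bv-\epsilon_\beta e_\beta$ is exactly $\bv'$. Now $T_i(u)$ is also a Laurent polynomial in $\bx'$ with positive integer coefficients, and its value at $\bx'=e^{\bv'}$ is $e^{v_i}$. The first argument, applied in the cluster $\bx'$, gives $\tau_i(u;\xi)\le v_i$.
\end{proof}

\begin{Lemma}\label{lem:compact}
The set $K$ is compact.
\end{Lemma}
\begin{proof}
Otherwise $K$ contains a ray from the origin, so the closed convex cone
\[
K_\infty=\{\xi\mid\tau_i(u;\xi)\le0\text{ for all }i,u\}
\]
is nonzero. This cone lies in the nonpositive orthant and is preserved by $\phi$. Apply Brouwer's theorem to the map induced by $\phi$ on its slice $\sum_\alpha\xi_\alpha=-1$. We obtain a nonzero $\xi\in K_\infty$ and $\lambda>0$ with $\phi(\xi)=\lambda\xi$. Then $\tau_i(u;\xi)=-\lambda^us_i$ for a nonzero row vector $s\ge0$, and \eqref{eq:trop} gives $sA_+(\lambda)\le0$. But $A_+(\lambda)^{-1}\ge0$ by Proposition \ref{prop:lambda}. Hence $s\le0$, a contradiction.
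\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (a)$\Rightarrow$(c) is \cite[Theorem 5.5]{Miz21}, and (c)$\Rightarrow$(b) is a property of $M$-matrices.

Assume (b). By \eqref{eq:symp}, we have $A_+(1)A_-(1)^{\mathsf T}=A_-(1)A_+(1)^{\mathsf T}$; call this matrix $Z$. Then $Z^{-1}\geq0$ and $Z^{-1}A_\pm(1)=(A_\mp(1)^{-1})^{\mathsf T}\ge0$. These matrices are invertible, so none of them has a zero column. Hence $w=(1,\dots,1)Z^{-1}$ satisfies (c).

Assume (c). By Lemma \ref{lem:compact}, there is $C>0$ with $\xi_\alpha\ge\bv_\alpha-C$ for all $\xi\in K$ and $\alpha\in R$. Since $\bv>0$, only finitely many $a\in\Z_{\ge0}^R$ satisfy $\langle a,\bv\rangle\le\max_iv_i$. We can therefore choose $0<\epsilon<1$ so that $\epsilon'=\epsilon C/(1-\epsilon)$ has the following properties:
\begin{enumerate}
\item[(i)] $\epsilon'<\epsilon_\beta$ for all $\beta\in R$;
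\item[(ii)] if $a\in\Z_{\ge0}^R$, $i\in I$ and $0\le v_i-\langle a,\bv\rangle\le\epsilon'$, then $\langle a,\bv\rangle=v_i$.
\end{enumerate}
The subset $U=(1-\epsilon)\bv+\epsilon K$ of $K$ has positive measure by Lemma \ref{lem:interior}. Its images under the powers of $\phi$ have the same measure and lie in $K$, so they are not pairwise disjoint. Hence there are $\ell>0$ and $\xi\in U$ with $\phi^\ell(\xi)\in U$. Write $\xi=(1-\epsilon)\bv+\epsilon\xi'$ with $\xi'\in K$.

Fix $(i,p)\in R$, and choose a monomial $\bx^a$ of $T_i(\ell+p)$ that attains the maximum $\tau_i(\ell+p;\xi)$. Since $\phi^\ell(\xi)\in U$ and $\xi'\in K$, we have
\[
v_i-\epsilon C\le\phi^\ell(\xi)_{i,p}=\langle a,\xi\rangle\le(1-\epsilon)\langle a,\bv\rangle+\epsilon v_i.
\]
Together with $\bv\in K$, this gives $0\le v_i-\langle a,\bv\rangle\le\epsilon'$. Since $\bv-\epsilon_\beta e_\beta\in K$, we also have
\[
-\epsilon_\beta a_\beta\le v_i-\langle a,\bv\rangle\le\epsilon'.
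\]
By (i), the integer $a_\beta$ is nonnegative for every $\beta$. By (ii), $\langle a,\bv\rangle=v_i$. So the single monomial $\bx^a$ accounts for the whole value of $T_i(\ell+p)$ at $e^{\bv}$. By Laurent positivity, $T_i(\ell+p)=\bx^a$.

Thus $\bx(\ell)$ is obtained from $\bx(0)$ by a monomial substitution. Its exponent matrix $G$ has nonnegative integer entries and satisfies $G\bv=\bv$. It is invertible because $\phi^\ell=G$ is bijective. Only finitely many nonnegative integer matrices fix $\bv$, so $G^k=1$ for some $k>0$. Hence $\bx(k\ell)=\bx(0)$. By synchronicity $\by(k\ell)=\by(0)$, which proves (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Take $w$ as in (c), so that $\sum_jw_jN_\pm(1)_{ji}<2w_i$. In particular, $w_j<2w_i$ whenever some $n_{ji;p}\ne0$. By Lemma \ref{lem:closed}, any index is reached from any other in at most $|I|-1$ such steps. So $\max_iw_i\le2^{|I|-1}\min_iw_i$, and the bound on the column sums follows.

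Hence only finitely many $A_\pm(1)$ occur. Fix an indecomposable one that satisfies (b), and write each entry of $N_\pm(z)$ as a sum of $N_\pm(1)_{ij}$ monomials with unknown exponents. After rearrangement, each entry of \eqref{eq:symp} equates two sums of monomials. It holds exactly when the exponents on the two sides can be matched. There are finitely many matchings, and each is a system of homogeneous linear equations. The remaining conditions are that $0<p<r_i$, and that $(N_+)_{ij}$ and $(N_-)_{ij}$ have no common exponent. They split into finitely many systems of strict inequalities. Every resulting pair is of finite type by Theorem \ref{thm:main}.
\end{proof}

\section{Reddening sequences}

\subsection{Matching $g$-vectors}
Put $\bar\gamma_j(u)=\Theta^{-u}(-e_{j,0})$. Then $\gamma_j(p)=e_{j,p}$ and $\bar\gamma_j(p)=-e_{j,p}$ for $(j,p)\in R$. Since $\Theta^{\op}(g)=-\Theta(-g)$, the vectors $-\bar\gamma_j(u)$ are the $g$-vectors of the opposite pair. Any equality between vectors $\gamma$ or $\bar\gamma$ persists when both arguments are shifted by the same integer. We say that $j\in I$ is \emph{$h$-matched} if $\gamma_k(h)=\bar\gamma_j(0)$ for some $k\in I$.

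\begin{Lemma}\label{lem:basic}
For every $A_\pm(z)\in\Y$, the following hold.
\begin{enumerate}
\item If $g_\alpha(u)\le0$, then $g_\alpha(u)=-e_\beta$ for some $\beta$.
\item Let $R'\subseteq R$. Suppose that $c_\alpha(u)\le0$ for $\alpha\in R'$, and that $c_\alpha(u)$ vanishes on $R'$ for $\alpha\notin R'$. Then $\{g_\alpha(u)\mid\alpha\in R'\}=\{-e_\alpha\mid\alpha\in R'\}$.
\item If $\gamma_k(u')$ equals $\gamma_j(u)$ or $\bar\gamma_j(u)$, then $r_k=r_j$.
\item If $\gamma_k(u')=\gamma_j(u)$ and $|u'-u|<2r_j$, then $(k,u')=(j,u)$. The same holds for $\bar\gamma$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The other $|R|-1$ $c$-vectors at time $u$ are orthogonal to $g_\alpha(u)$, and each has entries of a single sign. So they vanish on the support of $g_\alpha(u)$. As they are linearly independent, this support has one element. Finally, $g_\alpha(u)$ is primitive.

(2) For $\beta\in R'$, duality gives $e_\beta=\sum_{\alpha\in R'}c_\alpha(u)_\beta\,g_\alpha(u)$. So the $g_\alpha(u)$ with $\alpha\in R'$ span $\R^{R'}$. Taking the $\beta$-coordinate shows that one of them is negative there. By (G1), all of them are nonpositive there. Now apply (1).

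(3) Say that two vectors \emph{clash} if they have strictly opposite signs in some coordinate. By (G1), $\gamma_j(u)$ and $\gamma_j(u+d)$ never clash for $0<d<r_j$. On the other hand, $\gamma_j(0)=e_{j,0}$ clashes with $\gamma_j(r_j)=-e_{j,0}+\sum_{i,p}n^+_{ij;p}e_{i,p}$. So $r_j$ is determined by the sequence $\gamma_j$ up to shift. The same rule recovers $r_j$ from $\bar\gamma_j$.

(4) By (3), we may assume $u=0\le u'$. If $u'<r_j$, then $e_{k,u'}=e_{j,0}$. If $r_j\le u'<2r_j$, then $\gamma_k(u')=e_{j,0}$ and $\gamma_j(r_j)$ are $g$-vectors of the seed at time $r_j$ that clash. This contradicts (G1).
\end{proof}

\begin{Lemma}\label{lem:translate}
Let $d\in\{0,1\}$, and let $\Pi,\Pi'\subseteq R$ be stable under $(j,p)\mapsto(j,r_j-d-p)$. If
\[
\{\gamma_k(h+q)\mid(k,q)\in\Pi'\}=\{\bar\gamma_j(p)\mid(j,p)\in\Pi\},
\]
then every $j$ occurring in $\Pi$ is $h$-matched, by some $k$ occurring in $\Pi'$.
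\end{Lemma}
\begin{proof}
The equality defines a bijection $(j,p)\leftrightarrow(k,q)$ between $\Pi$ and $\Pi'$. For corresponding elements, $\gamma_k(h+q-p)=\bar\gamma_j(0)$, so $r_k=r_j$ and $|q-p|<r_j$. By Lemma \ref{lem:basic}\,(4), the index $j$ determines $k$ and $q-p$. Likewise $k$ determines $j$ and $q-p$. So the fiber of $\Pi'$ over $k$ is the translate by $q-p$ of the fiber of $\Pi$ over $j$. Both fibers are symmetric about $(r_j-d)/2$, and hence $q=p$.
\end{proof}

\begin{Lemma}\label{lem:spread}
For a reversible pair in $\Y$, the set of $h$-matched indices is both $+$-closed and $-$-closed.
\end{Lemma}
\begin{proof}
Suppose that $\gamma_{i'}(h)=\bar\gamma_i(0)$, so that $r_{i'}=r_i$. Let $(\sigma,u)$ be $(-,0)$ or $(+,-1)$. In both cases the formula for $\Theta$ gives
\[
\bar\gamma_i(u)+\bar\gamma_i(u+r_i)=-\sum_{j,p}n^\sigma_{ji;p}\,e_{j,u+p}.
\]
The left side equals $\gamma_{i'}(u+h)+\gamma_{i'}(u+h+r_{i'})$. By (G2), this is $\sum_{k,q}n^{\sigma'}_{ki';q}\gamma_k(u+h+q)$ for some sign $\sigma'$. The vectors in the last sum belong to one seed, so by (G1) there is no cancellation among them. Each is therefore nonpositive, and has the form $-e_\beta$ by Lemma \ref{lem:basic}\,(1). Thus
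\[
\{\gamma_k(u+h+q)\mid n^{\sigma'}_{ki';q}\neq0\}=\{\bar\gamma_j(u+p)\mid n^\sigma_{ji;p}\ne0\}.
\]
Apply $\Theta^u$ to both sides. By reversibility, Lemma \ref{lem:translate} applies with $d=0$. So $j$ is $h$-matched whenever some $n^\sigma_{ji;p}\neq0$.
\end{proof}

\subsection{Proof of the reddening property}

\begin{Proposition}\label{prop:block}
Let $A_\pm(z)\in\Y$ be reversible, and suppose that $A_+(1)$ is an $M$-matrix. Let $J$ be a minimal nonempty $+$-closed set. There is a least $\theta>0$ at which the $J\times J$ submatrix of $A_+(e^{\sqrt{-1}\theta})$ is singular. The number $h=\pi/\theta$ is an integer, every $j\in J$ is $h$-matched, and $c_{j,0}(u)\geq0$ for $j\in J$ and $0\le u<h$.
\end{Proposition}
\begin{proof}
Multiply the $i$th row of the $J\times J$ submatrix of $A_+(e^{\sqrt{-1}t})$ by $e^{-\sqrt{-1}r_it/2}$. By reversibility, the result is the real matrix
\[
E(t)_{ij}=2\delta_{ij}\cos\frac{r_it}2-\sum_pn^+_{ij;p}\cos\Bigl(\bigl(p-\frac{r_i}2\bigr)t\Bigr).
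\]
For $0\le t\le\pi/\max_{i\in J}r_i$, the cosines in the sum are positive. So $E(t)$ has nonpositive off-diagonal entries, and it is irreducible because $J$ is minimal. By the Perron--Frobenius theorem, its least real eigenvalue is continuous in $t$, has a positive eigenvector, and is at most every diagonal entry. This eigenvalue is positive at $t=0$ and nonpositive at the other endpoint. Its first zero is $\theta$. Thus $h\ge r_i$ for $i\in J$, and $E(\theta)m=0$ for some $m>0$. Putting $b_{i,q}=\sum_{j\in J}n^+_{ij;q}m_j$, we obtain
\begin{equation}\label{eq:sine}
m_i\bigl(\sin\theta x+\sin\theta(x-r_i)\bigr)=\sum_qb_{i,q}\sin\theta(x-q)\qquad(i\in J,\ x\in\R).
\end{equation}

Let $R_J=\{(i,p)\in R\mid i\in J\}$. Define $F(s)\in\R^R$ to be zero outside $R_J$, and put
\[
F_{i,p}(s)=m_i\sin\theta(s+p)-\sum_{q\le p}b_{i,q}\sin\theta(s+p-q)\qquad((i,p)\in R_J).
\]
Then $F(s+h)=-F(s)$. Since $J$ is $+$-closed and \eqref{eq:sine} holds, for all $i\in I$ we have
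\begin{equation}\label{eq:F}
\begin{aligned}
F_{i,p-1}(s+1)&=F_{i,p}(s)+\sum_jn^+_{ij;p}F_{j,0}(s)\qquad(0<p<r_i),\\
F_{i,r_i-1}(s+1)&=-F_{i,0}(s).
\end{aligned}
\end{equation}

We claim that $F_{i,p}(s)>0$ for $(i,p)\in R_J$ and $0<s<1$. Put $x=s+p$, so that $0<x<r_i\le h$. The claim is clear if $b_{i,q}=0$ for all $q\le p$. Otherwise \eqref{eq:sine} at $r_i$ shows that $\sin\theta r_i>0$. The function $\sin\theta(x-q)/\sin\theta x=\cos\theta q-\sin\theta q\cot\theta x$ is strictly increasing for $0<x<h$. Hence
\[
\sum_{q\le p}b_{i,q}\frac{\sin\theta(x-q)}{\sin\theta x}<\sum_{q}b_{i,q}\frac{\sin\theta(r_i-q)}{\sin\theta r_i}=m_i,
\]
which proves the claim.

Let $H=\lceil h\rceil$ and $0<s<h-H+1$. We show by induction on $u$ that
\begin{equation}\label{eq:pair}
\langle c_\alpha(u),F(s)\rangle=F_\alpha(s+u)\qquad(\alpha\in R,\ 0\le u\le H).
\end{equation}
This is clear for $u=0$. Suppose that it holds for some $u<H$. For $j\in J$, we have $F_{j,0}(s+u)=m_j\sin\theta(s+u)>0$. Since $F(s)\geq0$, the vector $c_{j,0}(u)$ has sign $+$. For $j\notin J$, we have $\langle c_{j,0}(u),F(s)\rangle=0$, so the sign of $c_{j,0}(u)$ does not affect the pairing. Comparing (G2) with \eqref{eq:F} completes the induction. It also proves the last assertion of the proposition.

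At $u=H$, the right side of \eqref{eq:pair} is $-F_\alpha(s+H-h)$, and $0<s+H-h<1$. It is therefore negative for $\alpha\in R_J$ and zero otherwise. By (G1), the hypotheses of Lemma \ref{lem:basic}\,(2) hold with $R'=R_J$. Lemma \ref{lem:translate} with $d=1$ now shows that every $j\in J$ is $H$-matched, by some $k\in J$.

For such $j$ and $k$, duality shows that $c_{k,0}(H)$ agrees with $-e_{j,0}$ on $R_J$. So \eqref{eq:pair} gives $m_k\sin\theta(s+H)=-m_j\sin\theta s$. Letting $s\to0$ yields $\sin\theta H=0$. Since $h\le H<h+1\le2h$, we conclude that $H=h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Both $A_+(1)$ and $A_-(1)$ are $M$-matrices. Put $h=\pi/\theta_+$ and $h'=\pi/\theta_-$. By Proposition \ref{prop:block} and Lemmas \ref{lem:spread} and \ref{lem:closed}, every index is $h$-matched. The same argument applies to the opposite pair. Hence there are permutations $\omega_\pm$ of $I$, preserving the $r_i$, such that
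\begin{equation}\label{eq:match}
\gamma_{\omega_+(i)}(u+h)=\bar\gamma_i(u),\qquad\bar\gamma_{\omega_-(i)}(u+h')=\gamma_i(u)\qquad(i\in I,\ u\in\Z).
\end{equation}
So the $g$-vectors at time $h$, and those at time $-h'$, are the vectors $-e_\alpha$ in some order. By duality, the same holds for the $c$-vectors.

The last assertion of Proposition \ref{prop:block} shows that $h_+=h$. Suppose that all $c$-vectors at time $-u$ are nonpositive, where $u>0$. By Lemma \ref{lem:basic}\,(2), the vectors $\gamma_j(p-u)$, $(j,p)\in R$, are a permutation of the vectors $\bar\gamma_j(p)$. Shifting by $u$ shows that the $c$-vectors of the opposite pair are nonpositive at time $u$. So $u\ge h'$, and $h_-=h'$. This proves (1).

Put $\omega=\omega_+\omega_-$ and $\Omega=h+h'$. By \eqref{eq:match}, $\gamma_{\omega(i)}(u+\Omega)=\gamma_i(u)$. By synchronicity, $y_{\omega(i),0}(\Omega)=y_{i,0}(0)$. A shift of a solution is a solution, so every solution satisfies $Y_{\omega(i)}(u+\Omega)=Y_i(u)$. By reversibility, $(Y_i(-u))$ is also a solution, so $Y_{\omega(i)}(u-\Omega)=Y_i(u)$ as well. Thus $Y_{\omega^2(i)}(u)=Y_i(u)$ for every solution. The variables $y_{i,0}(0)$ are distinct, so $\omega^2=1$.
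\end{proof}

\begin{Example}\label{ex:notred}
Let $I=\{1,2\}^2$ and $r_i=3$ for all $i$. Put
\[
L=\begin{pmatrix}0&z^2\\z&0\end{pmatrix},\qquad A_+=1+z^3-L\otimes1,\qquad A_-=1+z^3-1\otimes L.
\]
These matrices commute and satisfy $A_\pm^\dagger=z^{-3}A_\pm$, so the pair lies in $\Y$. It is indecomposable, and it is of finite type because $A_\pm(1)$ are Cartan matrices of type $A_2\times A_2$.

Write $\bar a=3-a$. The formula for $\Theta$ gives
\[
\Theta^{3+a}(-e_{ab,0})=e_{\bar ab,0},\qquad\Theta^{3+b}(e_{ab,0})=-e_{a\bar b,0},
\]
and no intermediate iterate has the form $\pm e_{i,0}$. Hence the index $11$ is $u$-matched exactly when $u\equiv4\pmod9$, and the index $22$ exactly when $u\equiv5\pmod9$. If all $c$-vectors at some time $u\in\Z$ were nonpositive, then every index would be $u$-matched, by Lemmas \ref{lem:basic}\,(2) and \ref{lem:translate}. So this system is neither positive nor negative reddening.
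\end{Example}

\end{document}
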